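\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{times}

\newtheorem{tht}{Theorem}[section]
\newtheorem{thl}[tht]{Lemma}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\yb}[1]{[\![#1]\!]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

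\begin{document}

\title{Deformations of the Riemannian differential calculus and compact Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dirac operator of the standard Podle\'s sphere carries a differential calculus of classical dimension and a metric, while the volume functional is only a twisted trace. We determine, to first order in the deformation parameter, all closed Riemannian manifolds that deform in this way. No symmetry and no trace is assumed. The universal cover is a warped product whose fibres are compact Hermitian symmetric spaces, and the Poisson structure is a sum of their Bruhat structures and of a bivector built from commuting Killing fields. This removes the volume hypothesis from Hawkins' rigidity theorem and characterizes the classical limits of the irreducible quantum flag manifolds.
\end{abstract}
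{\it Keywords:} Quantum flag manifolds, differential calculus, Poisson structures, Hermitian symmetric spaces, non-commutative rigidity\\
{\it Mathematics Subject Classifications (2020):} 58B34, 58B32, 53D17, 53C35, 17B62

\setcounter{section}{-1}
\section{Introduction}

In non-commutative geometry a Riemannian manifold is encoded by an algebra and a Dirac operator, and one-forms are built from commutators \cite{C}. Few manifolds are known to deform together with their forms and their metric. One source of examples is an isometric torus action \cite{R,CL}. A second one appeared on the standard Podle\'s sphere, where Schm\"udgen and Wagner \cite{SW} showed that the Dirac operator of \cite{DS} implements the two-dimensional covariant calculus. One-forms act there by off-diagonal matrices. The product of two of them has entries in the coordinate algebra, and its matrix trace is a metric which is a bimodule map.

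This calculus and its commutator representation extend to the irreducible quantum flag manifolds, that is, to the $q$-deformed compact Hermitian symmetric spaces \cite{HK1,HK2,Kr}; for their metrics see \cite{M}. On the quantum group $\mathrm{SU}_q(2)$, in contrast, the usual calculi are not given by bounded commutators \cite{S}. So one would like to know which manifolds can be deformed at all. We answer this question to first order for all closed Riemannian manifolds: the two known sources generate every example.

The closest earlier work is due to Hawkins \cite{H1,H2}. He showed that a deformation of the forms and the metric leads to a Poisson structure $\pi$ whose metric contravariant connection has zero curvature and zero metacurvature. We call such a $\pi$ {\it admissible}. He also required the Riemannian integral to deform into a trace, and he proved that $\pi$ is then locally built from commuting Killing fields. This requirement excludes the Podle\'s sphere, which he met when dropping it on surfaces, and all other quantum flag manifolds. Indeed, the volume cocycle of \cite{SW} is only twisted cyclic. Local normal forms without the requirement were obtained in \cite{CH,BS}. To our knowledge no global classification was available above dimension two.

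We prove that $\pi$ is admissible if and only if the universal cover has the form
\begin{equation}\label{main}
\tilde M=N\times H_1\times\dots\times H_m,\qquad
g=g_N+\sum_i f_i^2g_i,\qquad
\pi=\sum_i t_i\pi_i+\theta .
\end{equation}
Here $(H_i,g_i)$ is an irreducible Hermitian symmetric space of compact type with Bruhat Poisson structure $\pi_i$, the $f_i$ are positive functions on $N$, the $t_i$ are positive constants, and $\theta$ is built from commuting Killing fields preserving the $\pi_i$. Hawkins' theorem is the case $m=0$.

Thus the Drinfeld--Jimbo symmetry of the known examples is a consequence of the existence of the calculus and the metric. So is the twist in the volume cocycle: for $m\ge1$ no density is invariant under all Hamiltonian flows. If $M$ is simply connected and $\pi$ is non-degenerate at a single point, then $M$ is a compact Hermitian symmetric space. The classification concerns the first order of a deformation. We do not construct spectral triples beyond those quoted above.

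The proof lifts $\pi$ to the orthonormal frame bundle. There admissibility forces certain tensors to be affine along complete flows, hence constant. This applies in turn to all covariant derivatives of the curvature and produces Killing fields by the method of Kostant and Nomizu \cite{Ko,N}. What remains is a Yang--Baxter equation for these fields.

Section \ref{S1} introduces admissible structures and the models (\ref{main}). Section \ref{S2} translates admissibility to the frame bundle and verifies it for the models. The Killing fields are constructed in Section \ref{S3}, and the classification is completed in Section \ref{S4}. Two algebraic lemmas are proved in the appendix.

All manifolds are smooth and connected. For a multivector $Q$ and a covector $\alpha$ we put $Q^\sharp\alpha=Q(\alpha,\cdot\,,\dots)$. The {\it support} of $Q$ is the smallest subspace $U$ with $Q\in\Lambda U$. Several times we use the following fact:
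\begin{itemize}
\item[$(\ast)$] a trilinear map which is symmetric in one pair of arguments and antisymmetric in another pair vanishes.
\end{itemize}

\section{Admissible Poisson structures}\label{S1}

Let $(M,g)$ be a Riemannian manifold and $\Omega$ its algebra of real differential forms. A {\it deformation} of $(\Omega,\dd,g)$ consists of a graded associative $\dC[[\hbar]]$-bilinear product on $\Omega_\dC[[\hbar]]$, a graded derivation of degree one for this product, and a bimodule map
$$
g_\hbar:\Omega^1_\dC[[\hbar]]\otimes_A\Omega^1_\dC[[\hbar]]\to A,
$$
where $A$ is the deformed algebra of functions. Modulo $\hbar$ these data agree with the exterior product, with $\dd$ and with the inner product of one-forms. Write
$$
ab-(-1)^{|a||b|}ba=\im\hbar\{a,b\}+O(\hbar^2).
$$
We assume that the bracket of real forms is real, as it is for $\ast$-deformations. It has the following properties.
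\begin{itemize}
\item[(P1)] It is graded antisymmetric, is a graded derivation in each argument, and satisfies the graded Jacobi identity.
\item[(P2)] $\dd\{a,b\}=\{\dd a,b\}+(-1)^{|a|}\{a,\dd b\}$.
\item[(P3)] $\{f,g(\alpha,\beta)\}=g(\{f,\alpha\},\beta)+g(\alpha,\{f,\beta\})$ for functions $f$ and one-forms $\alpha,\beta$.
\end{itemize}
The last one is the leading term of the identity
$$
fg_\hbar(\alpha,\beta)-g_\hbar(\alpha,\beta)f=g_\hbar(f\alpha-\alpha f,\beta)+g_\hbar(\alpha,f\beta-\beta f).
$$
A Poisson structure $\pi$ is {\it admissible} if its bracket extends to a bracket of degree zero on $\Omega$ satisfying (P1)--(P3).

We need the following facts from \cite{H2}. For every Poisson structure there is exactly one contravariant connection $D$ which preserves $g$ and is torsion-free, that is, $\dd\{f,f'\}=D_{\dd f}\dd f'-D_{\dd f'}\dd f$. There is exactly one bracket on $\Omega$ which extends the Poisson bracket and satisfies (P1)--(P3) except possibly for the Jacobi identity. It is determined by $\{f,\alpha\}=D_{\dd f}\alpha$. The Jacobi identity holds if and only if it holds for all triples $(f,f',\alpha)$ and $(f,\alpha,\beta)$. The two obstructions are the curvature and the metacurvature of $D$.

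Next we describe the models. For a Lie algebra $\fk$ and $r\in\Lambda^2\fk$, define $\yb{r}\in\Lambda^3\fk$ by
$$
\yb{r}(\alpha,\beta,\gamma)=\sum_{\rm cyclic}\gamma([r^\sharp\alpha,r^\sharp\beta]).
$$
Let $\fg$ be a compact simple Lie algebra and $B$ the negative of its Killing form. We use $B$ to identify $\Lambda^2\fg$ with the skew operators on $\fg$, and $B([\cdot,\cdot],\cdot)$ with an element $\varphi\in\Lambda^3\fg$. Choose a maximal abelian subalgebra $\ft$ and positive roots. The standard $r$-matrix $r_\st$ is the operator which is zero on $\ft$ and equals $\im$ on the positive root spaces. It satisfies $\yb{r_\st}=\varphi$.

An irreducible Hermitian symmetric space $H$ of compact type is the adjoint orbit of an element $J\in\fg$ for which $\ad J$ has the eigenvalues $0,\pm\im$ \cite{He}. We give $H$ the metric induced by $B$ on $\fp=[J,\fg]$, and we put $\fh=\ker\ad J$. Let $\varsigma_J\in\Lambda^2\fp$ correspond to the operator $\ad J$. From $[\fp,\fp]\subset\fh$ and $[[J,x],[J,y]]=[x,y]$ for $x,y\in\fp$, we get
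\begin{equation}\label{cartan}
\yb{\varsigma_J}-\varphi\in\Lambda^3\fh .
\end{equation}
The elements $\varsigma_J$, $J\in H$, define an invariant bivector field $\varsigma$ on $H$. The difference $r_\st-\varsigma$ is the {\it Bruhat Poisson structure} \cite{LW,KRR}. It vanishes at the dominant point $o\in H\cap\ft$. For $\fg=\mathfrak{su}(2)$ it is the classical limit of the standard Podle\'s sphere.

We call a Riemannian manifold with a bivector field {\it standard} if it has the form (\ref{main}), where $\pi_i=r_{\st,i}-\varsigma_i$ and $\theta\in\Lambda^2\fa$ for an abelian subalgebra
$$
\fa\subset\ft_1\oplus\dots\oplus\ft_m\oplus\fk_N .
$$
Here $\fk_N$ consists of the Killing fields of $N$ which preserve all $f_i$. We allow $m=0$, and $N$ may be a point.

\section{Preliminaries on the frame bundle}\label{S2}

Let $V=\dR^n$, $n=\dim M$, with orthonormal basis $(e_a)$, and put $\fo=\mathfrak{so}(V)$ and $\fe=V\oplus\fo$. We identify $w\in V$ with the covector $\ip{w}{\cdot}$ on $\fe$ vanishing on $\fo$. For $v,w\in V$, define $\lambda_{v,w}\in\fo^*$ by $\lambda_{v,w}(h)=\ip{hv}{w}$.

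The orthonormal frame bundle $P$ is parallelized by the horizontal fields $X_v$, $v\in V$, of the Levi-Civita connection and the fundamental fields $X_h$, $h\in\fo$. So multivector fields on $P$ are functions $P\to\Lambda\fe$. Tensor fields on $M$ are equivariant functions $F$ on $P$, with $X_vF=\nabla_vF$ and $X_hF=-hF$. We have $[X_\xi,X_\eta]=X_{[\xi,\eta]}$, where the bracket on $\fe$ depends on $p\in P$:
$$
[h,h']=hh'-h'h,\qquad [h,v]=hv,\qquad [u,v]=-R_p(u,v).
$$
The Lie derivative of a multivector field $Q$ along $X_\xi$ is therefore
\begin{equation}\label{lie}
L_\xi Q=X_\xi Q+[\xi,Q].
\end{equation}

Killing fields lift to the $\mathrm{O}(V)$-invariant vector fields on $P$ which commute with all $X_\xi$. We give them the opposite of the usual bracket. Then evaluation at $p$ is an injective bracket preserving map $\ev_p$ into $\fe$. The rule $(X_\xi,Z)\mapsto[X_\xi,Z]$ defines a connection on $TP$, the lift of Kostant's connection \cite{Ko}. Its curvature vanishes on vectors which annihilate the function $R$.

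For a bivector field $\Pi$ on $P$ we use the notation
\begin{gather*}
\{F,G\}=\Pi(\dd F,\dd G),\qquad Z_F=\Pi^\sharp\dd F,\qquad \delta(\xi)=L_\xi\Pi,\\
\Psi(\dd F,\dd G,\dd H)=\{F,\{G,H\}\}+\{G,\{H,F\}\}+\{H,\{F,G\}\}.
\end{gather*}
The Leibniz rule gives
\begin{equation}\label{rules}
\begin{gathered}
L_{Z_F}\Pi=\Psi^\sharp\dd F,\qquad
[X_\xi,Z_F]=Z_{X_\xi F}+\delta(\xi)^\sharp\dd F,\\
L_{FX_\xi}\Pi=F\delta(\xi)+Z_F\wedge X_\xi .
\end{gathered}
\end{equation}
If $x,y,z\in\fe$ are the values of $Z_F,Z_G,Z_H$ at $p$, then
$$
\{F,\{G,H\}\}=\delta(x)(\dd G,\dd H)-X_zX_xG+X_yX_xH
$$
at $p$. Summing cyclically, we obtain
\begin{equation}\label{psi}
\Psi(\alpha,\beta,\gamma)=\sum_{\rm cyclic}\Big(\delta(\Pi^\sharp\alpha)(\beta,\gamma)-\gamma([\Pi^\sharp\alpha,\Pi^\sharp\beta])\Big).
\end{equation}
In particular, if $\sigma\in\Lambda^2\fe$ satisfies $\delta(x)=[x,\sigma]$ for all $x$ in the support of $\Pi(p)$, then at $p$
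\begin{equation}\label{psi2}
\Psi=\yb{\sigma}-\yb{\Pi-\sigma}.
\end{equation}

\begin{thl}\label{lift}
Let $\pi$ be a Poisson structure on $M$. There is exactly one $\mathrm{O}(V)$-invariant bivector field $\Pi$ on $P$ which projects to $\pi$ and satisfies
\begin{equation}\label{delta}
\delta(v)=\sum_a e_a\wedge C(v,e_a)+E(v),\qquad v\in V,
\end{equation}
with $E(v)\in\Lambda^2\fo$ and $C(v,w)=C(w,v)\in\fo$. The tensor $c(v,w,x,y)=\ip{C(v,w)x}{y}$ satisfies
\begin{equation}\label{cyc}
c(v,w,x,y)+c(v,x,y,w)+c(v,y,w,x)=0 .
\end{equation}
\end{thl}
\pf An invariant lift $\Pi$ of $\pi$ defines a contravariant connection $(f,F)\mapsto\{f,F\}$ which preserves $g$. Every such connection arises in this way, and it determines $\Pi$ up to an invariant term $b:P\to\Lambda^2\fo$. For $f,f'\in C^\infty(M)$,
$$
\delta(v)(\dd f,\dd f')=X_v\{f,f'\}-\{X_vf,f'\}-\{f,X_vf'\}.
$$
So the connection equals $D$ if and only if $\delta(v)$ has the form (\ref{delta}) with some bilinear $C$.

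Take such a lift. For a one-form $\beta$ we have
$$
X_v\{f,\beta\}=\{X_vf,\beta\}+\{f,X_v\beta\}-C(v,\dd f)\beta .
$$
By alternation and (P2), the bracket on $\Omega$ is given by
\begin{equation}\label{forms}
\begin{gathered}
\{\alpha,\beta\}=\sum_{a,a'}\{\alpha_a,\beta_{a'}\}\,e_a\wedge e_{a'}-T_c(\alpha,\beta),\\
T_c(\alpha,\beta)=\sum_a e_a\wedge C(e_a,\alpha)\beta,
\end{gathered}
\end{equation}
first for $\alpha=\dd f$ and then, by the Leibniz rule, for all $\alpha$. It follows that $T_c$ is symmetric in $\alpha,\beta$.

The map $c\mapsto T_c$ is a $\mathrm{GL}(V)$-equivariant endomorphism of $V\otimes V\otimes\Lambda^2V$, and it is injective by $(\ast)$. Hence the tensors $c$ with symmetric $T_c$ form a module isomorphic to $S^2V\otimes\Lambda^2V$. This is the sum of the Schur modules with partitions $(3,1)$ and $(2,1,1)$. Adding $b$ to $\Pi$ changes $C(v,w)$ by $-b^\sharp\lambda_{v,w}$. These changes are antisymmetric in $v,w$ and fill out the summand $\Lambda^2(\Lambda^2V)$ of type $(2,1,1)$. So exactly one choice of $b$ puts $c$ into the summand of type $(3,1)$. This type occurs neither in $\Lambda^2V\otimes\Lambda^2V$ nor in $V\otimes\Lambda^3V$, which gives the symmetry of $C$ and (\ref{cyc}). \qed

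From now on $\Pi$ denotes this lift.

\begin{thl}\label{crit}
The Poisson structure $\pi$ is admissible if and only if $\Psi$ takes values in $\Lambda^3\fo$ and $Z_fC=0$ for all $f\in C^\infty(M)$.
\end{thl}
\pf The Jacobi identity for all triples $(f,f',\alpha)$ says that $\Psi(\dd f,\dd f',\cdot)=0$, that is, $\Psi^\sharp\dd f\in\Lambda^2\fo$. Assume this and put $C'(v,w)=\Psi(\dd f,\lambda_{w,v},\cdot)\in\fo$. By (\ref{forms}),
$$
\{f,\{\alpha,\beta\}\}-\{\{f,\alpha\},\beta\}-\{\alpha,\{f,\beta\}\}=T_{c'-Z_fc}(\alpha,\beta).
$$
This vanishes for all $\alpha,\beta$ if and only if $C'=Z_fC$. Since $C'$ is antisymmetric and $Z_fC$ is symmetric, both must then be zero. Finally, $C'=0$ means $\Psi^\sharp\dd f=0$. \qed

\begin{thl}\label{models}
The bivector field of a standard manifold is an admissible Poisson structure.
\end{thl}
\pf Let $\fg=\bigoplus\fg_i$ and $r=\sum t_ir_{\st,i}+\theta$. For a frame $p$ at $(y,J_1,\dots,J_m)$, put
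$$
\sigma(p)=-\sum_i t_i\,\ev_p(\varsigma_{J_i}),\qquad \Pi(p)=\ev_p(r)+\sigma(p).
$$
This is an invariant lift of $\pi$, and $\delta(\xi)=L_\xi\sigma$. Hence $\delta(\xi)=0$ if $\xi$ is vertical or tangent to $N$. Since $\sigma$ is invariant under $\fg+\fa$, we have $\delta(x)=[x,\sigma]$ for $x\in\ev_p(\fg+\fa)$.

For $v$ tangent to $H_i$, let $\tilde v\in\ev_p(\fp_i)$ be the element with $V$-component $v$. Then $\delta(v)=[\tilde v,\sigma]$ has the form (\ref{delta}), with $C(v,w)=-t_if_i^2[\tilde v,[J_i,\tilde w]]$ for $w$ tangent to $H_i$. All other components of $C$ vanish, so $C$ is symmetric. It is invariant under $\fg+\fa$, and $\Pi$ is tangent to the orbits of this algebra. Hence $Z_fC=0$.

Finally, $\yb{r}=\sum t_i^2\varphi_i$, because $\fa$ is abelian and fixes each $r_{\st,i}$. By (\ref{psi2}) and (\ref{cartan}), $\Psi$ takes values in $\Lambda^3\fo$. So $\pi$ is Poisson, and Lemma \ref{crit} applies. \qed

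\section{Casimir functions and Killing fields}\label{S3}

In this section $M$ is closed and $\pi$ is admissible. Put $Y_w=\Pi^\sharp w$ for $w\in V$, so that $Z_f=\sum_a(X_{e_a}f)Y_{e_a}$ for $f\in C^\infty(M)$. Consider the algebra
$$
\cP=\{F\in C^\infty(P)\,;\ Y_wF=0\ \mbox{for all}\ w\in V\}.
$$
A vector-valued function is said to lie in $\cP$ if its components do. Thus $C\in\cP$. By Lemma \ref{crit} and (\ref{rules}), each $Z_f$, $f\in C^\infty(M)$, preserves $\Pi$ and commutes with the fields $X_h$, $h\in\fo$. In particular $X_h\cP\subset\cP$.

\begin{thl}\label{casimir}\mbox{ }
\begin{enumerate}
\item[(i)] If $Y_wF\in\cP$ for all $w\in V$, then $F\in\cP$.
\item[(ii)] For $F\in\cP$ and $\xi\in\fe$, we have $X_\xi F\in\cP$, $Z_F=0$ and $\delta(\xi)^\sharp\dd F=0$.
\end{enumerate}
\end{thl}
\pf (i) Since $P$ is compact, $Y_w$ is complete and $F$ is bounded. As $Y_wY_wF=0$, the function $F$ is affine along each integral curve, hence constant.

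(ii) The field $Z_F$ annihilates $C^\infty(M)$, so $Z_F=X_G$ for some $G:P\to\fo$. Since $Z_f$ preserves $\Pi$ and $F$, it commutes with $Z_F$. Hence $G\in\cP$. Applying the formula for $[X_v,Z_f]$ in (\ref{rules}) to $F$ gives
$$
Y_wX_vF=\ip{Gv}{w}-X_{C(v,w)}F .
$$
The right-hand side lies in $\cP$. By (i), $X_vF\in\cP$, and so the right-hand side vanishes. Its first term is antisymmetric in $v,w$ and its second term is symmetric. Therefore $G=0$. Finally, $\delta(\xi)^\sharp\dd F=[X_\xi,Z_F]-Z_{X_\xi F}=0$. \qed

For $\lambda\in\fo^*$, define a symmetric operator $S_\lambda$ on $V$ by $\ip{S_\lambda v}{w}=\lambda(C(v,w))$.

\begin{thl}\label{curv}
The functions $\Psi$, $E$ and $R$ lie in $\cP$, and
\begin{equation}\label{comm}
[S_\lambda,S_\mu]=\Psi(\lambda,\mu,\cdot),\qquad\lambda,\mu\in\fo^*.
\end{equation}
\end{thl}
\pf Since $Z_f$ preserves $\Pi$, it preserves $\Psi$. As $\Psi$ is vertical, this means $\Psi\in\cP$.

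We compute $L_{Z_f}\delta(v)$ in two ways, writing $w$ for the $V$-valued function $\dd f$ and $X_a$ for $X_{e_a}$. By (\ref{rules}) and $Z_C=0$,
$$
L_{Z_f}\delta(v)=-L_{[X_v,Z_f]}\Pi=-\Psi^\sharp\lambda_{v,w}-\sum_aZ_{X_af}\wedge C(v,e_a).
$$
On the other hand, (\ref{delta}) gives
$$
L_{Z_f}\delta(v)=-\sum_a\big(Z_{X_af}+C(e_a,w)\big)\wedge C(v,e_a)+Y_wE(v).
$$
Hence
$$
Y_wE(v)=\sum_aC(w,e_a)\wedge C(v,e_a)-\Psi^\sharp\lambda_{v,w}.
$$
The right-hand side lies in $\cP$. By Lemma \ref{casimir}(i), $E\in\cP$ and the right-hand side vanishes. Evaluating it on $(\lambda,\mu)$ gives (\ref{comm}).

Next we contract the identity $L_u\delta(v)-L_v\delta(u)=-L_{X_{R(u,v)}}\Pi$ with $w\in V$. By (\ref{rules}), the right-hand side gives $Y_wR(u,v)$. By (\ref{lie}) and (\ref{delta}), the left-hand side gives a linear expression in $C$, $E$ and the derivatives $X_uC$, $X_vC$. The terms containing $R$ lie in $\Lambda^2\fo$ and do not contribute. So $Y_wR\in\cP$, and hence $R\in\cP$. \qed

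For $p\in P$, put
$$
\fk_p=\{\xi\in\fe\,;\ (X_\xi F)(p)=0\ \mbox{for all}\ F\in\cP\}.
$$
The algebra $\cP$ is stable under all $X_\xi$ and contains $R$. So $\fk_p$ is closed under the bracket, and the Jacobi identity of the vector fields $X_\xi$ makes it a Lie algebra. By Lemma \ref{casimir}(ii), the values of $\Pi$ and of all $\delta(\xi)$ at $p$ lie in $\Lambda^2\fk_p$. Since $\delta\in\cP$ and $Z_R=0$, the identity $L_\xi\delta(\eta)-L_\eta\delta(\xi)=L_{[X_\xi,X_\eta]}\Pi$ gives
\begin{equation}\label{cocycle}
\delta([\xi,\eta])=[\xi,\delta(\eta)]-[\eta,\delta(\xi)],\qquad\xi,\eta\in\fk_p .
\end{equation}
Recall also that $\delta(\fo)=0$.

Until Lemma \ref{local}, the point $p$ is fixed. Let $\fh=\fh_p$ be the span of all $C(v,w)=\delta(v)^\sharp w$. Then $\fh\subset\fk_p\cap\fo$. Every element of $\fk_p\cap\fo$ annihilates the tensor $C$, because $C\in\cP$. In particular, $\fh$ is a Lie algebra. The following lemma is proved in the appendix.

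\begin{thl}\label{herm}
There are decompositions $V=V_0\oplus V_1\oplus\dots\oplus V_m$, with orthogonal summands, and $\fh=\fh_1\oplus\dots\oplus\fh_m$, with $\fh_i\subset\mathfrak{so}(V_i)$ irreducible, such that the following hold for $i\geq1$.
\begin{enumerate}
\item[(i)] $C(V_i,V_i)$ spans $\fh_i$, $C(V_i,V_k)=0$ for $k\ne i$, and $C(V_0,V)=0$.
\item[(ii)] There is $\lambda_i\in\fh_i^*$ such that $S_{\lambda_i}$ is the identity on $V_i$.
\item[(iii)] The centre of $\fh_i$ contains a unique complex structure $J_i$ on $V_i$ for which $[v,w]=C(v,J_iw)$ makes $\fh_i\oplus V_i$ a compact simple Lie algebra.
\end{enumerate}
\end{thl}

\begin{thl}\label{point}
We have $\fk_p=\fk^0\oplus\fp_1\oplus\dots\oplus\fp_m$, where $\fk^0\subset V_0\oplus\fo$ is the centralizer of $J_1,\dots,J_m$. Each $\fp_i$ is stable under $\fk^0$ and projects isomorphically onto $V_i$. Let $\tilde v\in\fp_i$ denote the lift of $v\in V_i$. Then $[\fp_i,\fp_k]=0$ for $i\ne k$, and there are $\kappa_i\in\dR$ such that
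\begin{equation}\label{dv}
\delta(v)=\sum_a\tilde e_a\wedge C(v,e_a),\qquad[\tilde v,\tilde w]=\kappa_iC(v,J_iw)
\end{equation}
for $v,w\in V_i$, where $e_a$ runs through an orthonormal basis of $V_i$.
\end{thl}
\pf The algebra $\fk_p\cap\fo$ preserves $C$, so it commutes with all $J_i$. Decompose $\fk_p$ under the torus generated by the $J_i$. The projection to $V$ is injective on the sum of the non-zero weight spaces. Its image contains $V_i$, because $\delta(v)^\sharp\lambda_i\in\fk_p$ has $V$-component $-v$ when $\lambda_i$ is extended to a covector vanishing on $V$. This gives the decomposition.

Comparing weights, we obtain $[\fp_i,\fp_k]=0$ for $i\neq k$ and $[\fp_i,\fp_i]\subset\fk^0$. By (\ref{cocycle}), $\delta$ is $\fh$-equivariant, so $\delta(v)\in\fp_i\wedge\fk^0$. Contracting with $e_a$ yields the first formula in (\ref{dv}).

Let $\nu\in\fk_p^*$ vanish on all $\fp_k$, and define a skew operator $A$ on $V_i$ by $\ip{Av}{w}=\nu([\tilde v,\tilde w])$. Let $S_\nu$ be defined by the restriction of $\nu$ to $\fh_i$. Contracting (\ref{cocycle}) with $\nu$ gives
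\begin{equation}\label{nu}
\delta([\tilde v,\tilde w])^\sharp\nu=C(w,Av)-C(v,Aw)-[\tilde v,\widetilde{S_\nu w}]+[\tilde w,\widetilde{S_\nu v}].
\end{equation}
Suppose first that $\nu$ also vanishes on $\fk_p\cap\fo$. Then $S_\nu=0$. The left-hand side is zero, since $\delta(V_0\oplus\fo)\subset\Lambda^2(\fk_p\cap\fo)$. Applying $\lambda_i$ shows that $A$ is symmetric, so $A=0$. Thus $[\tilde v,\tilde w]\in\fo$, and the left-hand side of (\ref{nu}) vanishes for every $\nu$.

Now let $\nu$ extend $\lambda_i$. We get
$$
2[\tilde v,\tilde w]=C(w,Av)-C(v,Aw)\in\fh_i .
$$
The functional $\lambda_i$ is $\fh_i$-invariant, so $A$ commutes with $\fh_i$. The commutant of the irreducible algebra $\fh_i$ has $J_i$ in its centre and is therefore $\dR+\dR J_i$. Hence $A=-\kappa_iJ_i$ for some $\kappa_i$. Since $C(J_iv,w)=-C(v,J_iw)$, the second formula follows. \qed

If $\kappa_i\ne0$, then $\fg_i=\fh_i\oplus\fp_i$ is a simple ideal of $\fk_p$. By (\ref{dv}),
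\begin{equation}\label{cob}
\delta(x)=[x,\sigma_i]\quad\mbox{for }x\in\fg_i,\qquad\mbox{where }\ \sigma_i=-\frac1{2\kappa_i}\sum_a\tilde e_a\wedge\widetilde{J_ie_a}.
\end{equation}
The next lemma excludes flat and hyperbolic fibres.

\begin{thl}\label{positive}
$\kappa_i>0$ for all $i$.
\end{thl}
\pf Suppose that $\kappa_i\le0$, and let $v\in V_i$. Extend $\lambda_i$ to a constant covector on $\fe$ vanishing on $\fp_i$. The vector field $-\delta(v)^\sharp\lambda_i$ on $P$ annihilates $\cP$, has coefficients in $\cP$, and equals $\tilde v$ at $p$. Along its integral curve through $p$, therefore, the field itself, $\delta$, the subspace $\fk_p$ and the bracket are all constant. By (\ref{lie}), the bounded function $\Pi$ satisfies the equation
$$
\Pi'=\delta(v)-[\tilde v,\Pi]
$$
in $\Lambda^2\fk_p$ on the whole real line. The operator $\ad\tilde v$ on $\fk_p$ is nilpotent if $\kappa_i=0$, and it has real spectrum if $\kappa_i<0$. In both cases every bounded solution is constant. Hence
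\begin{equation}\label{fixed}
\delta(v)=[\tilde v,\Pi(p)],\qquad v\in V_i .
\end{equation}

Let $\kappa_i=0$. Then $\fp_i\cong V_i$ is an abelian ideal of $\fk_p$. Let $\vartheta$ be the adjoint action of $\fk_p$ on it, and write $\Pi(p)=\sum y\wedge y'$. Contract (\ref{fixed}) with $w\in V_i$ and apply $\vartheta$. On $V_i$ this gives
$$
c(v,w,x,z)=\sum\big(\ip{\vartheta(y')v}{w}\ip{\vartheta(y)x}{z}-\ip{\vartheta(y)v}{w}\ip{\vartheta(y')x}{z}\big).
$$
So $c(v,w,x,z)=-c(x,z,v,w)$. The left-hand side is symmetric and the right-hand side is antisymmetric in $v,w$. Hence $c=0$ on $V_i$, a contradiction.

Let $\kappa_i<0$, and let $\fk'$ be the centralizer of $\fg_i$ in $\fk_p$. By (\ref{cob}) and (\ref{fixed}), $\Pi(p)-\sigma_i$ is $\fg_i$-invariant, so it lies in $\Lambda^2\fk'$. By (\ref{psi}), $\Psi$ agrees with $\yb{\sigma_i}$ on covectors vanishing on $\fk'$. But $\yb{\sigma_i}$ is a non-zero element of $\Lambda^2\fp_i\wedge\fh_i$, whereas $\Psi\in\Lambda^3\fh$ by (\ref{comm}). This is again a contradiction. \qed

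Thus $\fg_p=\bigoplus\fg_i$ is a compact semisimple ideal of $\fk_p$. It is the ideal generated by $\fh_p$, and $\sigma(p)=\sum\sigma_i$ is the unique element of $\Lambda^2\fg_p$ with $\delta(x)=[x,\sigma(p)]$ for all $x\in\fg_p$. Define $f_i>0$ by $|v|^2=f_i^2B(\tilde v,\tilde v)$ for $v\in V_i$, and put $t_i=(\kappa_if_i^2)^{-1}>0$. Then
\begin{equation}\label{scale}
\sigma_i=-t_i\varsigma_{J_i},\qquad C(v,J_iw)=t_i[f_i\tilde v,f_i\tilde w].
\end{equation}
So the $\mathrm{O}(V)$-orbit of $C(p)$ is determined by the numbers $t_i$ and the isomorphism types of the pairs $(\fg_i,J_i)$.

We now let $p$ vary.

\begin{thl}\label{local}
There is a dense open subset of $P$ on which $\sigma$ is smooth and the following hold.
\begin{enumerate}
\item[(i)] The spaces $\fg_p$ form a parallel subbundle for Kostant's connection.
\item[(ii)] The bivector field $r=\Pi-\sigma$ is parallel.
\item[(iii)] $\yb{r}=\sum t_i^2\varphi_i$, and the $\mathrm{O}(V)$-orbit of $C$ is locally constant.
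\end{enumerate}
\end{thl}
\pf (i) The dimension of $\fk_p$ is locally constant on a dense open set. There the spaces $\fk_p$ form a subbundle. It is parallel since $X_\xi\cP\subset\cP$, and flat since $R\in\cP$. Locally it is therefore trivialized by a Lie algebra $\fk$ of vector fields which commute with all $X_\xi$ and annihilate $\cP$.

The algebra $\fk$ has finitely many semisimple ideals, and for each of them the condition of containing $\ev_p^{-1}\fh_p$ is closed in $p$. So, after passing to a dense open subset, we may assume locally that $\fg_p=\ev_p\fg$ for a fixed ideal $\fg$. Write $\fk=\fg\oplus\fk_0$. The field $\sigma$ is smooth, being the unique solution of a linear system with smooth coefficients. It is $\fk$-invariant because it is determined by the values of functions in $\cP$.

(ii) We regard bivector fields tangent to $\fk$ as functions with values in $\Lambda^2\fk$. Then $L_\xi$ is the ordinary derivative along $X_\xi$. Put
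$$
\eta(\xi)=L_\xi r=\delta(\xi)-L_\xi\sigma .
$$
For $x\in\fg_p$ we have $\eta(x)=\delta(x)-[x,\sigma]=0$ at $p$. So the function $r$ is constant along the orbits of $\fg$. The same is true of its derivative $\eta(\xi)$, because $X_\xi$ commutes with $\fg$. But $\eta(\xi)$ is also $\fg$-invariant as a bivector field. Hence its values are $\ad\fg$-invariant, which means that they lie in $\Lambda^2\fk_0$.

Since $\sigma$ takes values in $\Lambda^2\fg$, it follows that $\eta(\xi)$ is the $\Lambda^2\fk_0$-component of $\delta(\xi)$. This component vanishes for $\xi\in\fo$ and for $\xi\in V_i$, $i\ge1$. For $\xi\in V_0$ we have $\delta(\xi)\in\Lambda^2(\fk_p\cap\fo)$. As $\fk^0=\fh\oplus\ev_p\fk_0$ and $\fh\subset\fo$, the projection along $\fg_p$ maps $\fk_p\cap\fo$ into $\fo$. Thus $\eta(\xi)\in\Lambda^2\fo$ in all cases.

Since $[X_u,X_v]$ is vertical and $\eta(\fo)=0$, we have $L_u\eta(v)=L_v\eta(u)$. Contracting with $w\in V$ shows that $\eta(v)^\sharp\lambda_{u,w}$ is symmetric in $u,v$. It is antisymmetric in $u,w$. By $(\ast)$, $\eta=0$.

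(iii) By (ii), $\delta(x)=[x,\sigma]$ for all $x\in\fk_p$. From (\ref{psi2}), (\ref{cartan}) and $\Psi\in\Lambda^3\fh_p$, we get
$$
\yb{r}-\sum_i t_i(p)^2\varphi_i\in\Lambda^3\fh_p .
$$
As an element of $\Lambda^3\fk$, the left-hand side is constant along the $\fg$-orbit of $p$. So its support lies in all conjugates of $\ev_p^{-1}\fh_p$ by elements near the identity. It then generates an ideal of $\fg$ contained in $\ev_p^{-1}\fh_p$, and hence it is zero. Since $r$ is constant, the $t_i$ are constant. By (\ref{scale}), the elements $\ev_p^{-1}J_i\in\fg_i$ depend continuously on $p$. They belong to finitely many adjoint orbits, so their orbits are locally constant. The last assertion follows from (\ref{scale}). \qed

\begin{tht}\label{T3}
Let $\pi$ be an admissible Poisson structure on a closed Riemannian manifold $M$. Then the universal cover is a warped product
$$
\tilde M=N\times H_1\times\dots\times H_m,\qquad g=g_N+\sum_i f_i^2g_i,
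$$
and $\pi=r-\sum t_i\varsigma_i$ with constants $t_i>0$. Here $r\in\Lambda^2\fk$, where $\fk=\fg_1\oplus\dots\oplus\fg_m\oplus\fk_0$ and $\fk_0$ is a subalgebra of $\fk_N$. Moreover,
\begin{equation}\label{mcybe}
\yb{r}=\sum_i t_i^2\varphi_i ,
\end{equation}
and the adjoint orbit of $r$ in $\Lambda^2\fk$ is bounded.
\end{tht}
\pf The $\mathrm{O}(V)$-invariant polynomials in $C$ are smooth functions on $M$ which are locally constant on a dense open set. So they are constant, and $C$ takes values in a single $\mathrm{O}(V)$-orbit. Hence $V_0$, $J=\sum J_i$ and $\fh_p$ depend smoothly on $p$, and $\dim\fg_p$ is constant. By (\ref{dv}), $\fg_p$ is spanned by the supports of the $\delta(v)$, $v\perp V_0$. Thus $\fg_p$ and $\sigma$ are smooth on all of $P$, and Lemma \ref{local}(i) and (ii) hold everywhere by continuity.

The subbundle $(\fg_p)$ and the support of $r$ are parallel and lie in $\fk_p$, so they are flat. They are also $\mathrm{O}(V)$-invariant. Over the simply connected manifold $\tilde M$ they are therefore spanned by global Killing fields. Let $\fk$ be the algebra of all Killing fields of $\tilde M$ whose lifts annihilate the pullback of $\cP$. Then $\fk=\fg\oplus\fk_0$ with $\ev_p\fg=\fg_p$, and $r\in\Lambda^2\fk$. Lemma \ref{local}(iii) gives (\ref{mcybe}) and shows that the $t_i$ are constant.

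Since $\tilde M$ is complete, $\fk$ integrates to an action of a connected Lie group. For $k$ in this group, $\ev_{kp}=\ev_p\circ\mathrm{Ad}(k^{-1})$. The element $\ev_{kp}(r)$ is a value of the continuous function $\Pi-\sigma$ on the compact space $P$. Hence the adjoint orbit of $r$ is bounded.

Let $G$ be the compact simply connected group with Lie algebra $\fg$. Define $j:\tilde M\to\fg$ by $j(x)=\ev_p^{-1}J$, where $p$ is a frame at $x$. This map is smooth and $G$-equivariant. By connectedness its image is a single adjoint orbit $H=H_1\times\dots\times H_m$. The stabilizer of $j(x)$ is connected, and its Lie algebra $\ev_p^{-1}\fh_p$ fixes $x$. So it equals the stabilizer of $x$.

Therefore $\tilde M=N\times H$, where $N$ is a fibre of $j$ and $G$ acts on the second factor only. The tangent spaces of $N$ and $H_i$ are $V_0$ and $V_i$. These are mutually orthogonal, and $G$-invariance gives the stated form of $g$. Finally, $\fk_0$ preserves $j$ and commutes with $G$, so it lies in $\fk_N$. \qed

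\section{The Yang--Baxter equation and the modular vector field}\label{S4}

It remains to solve (\ref{mcybe}). The algebra $\fk_0$ need not be compact, and the bounded orbit will serve as a substitute. The first lemma is proved in the appendix.

\begin{thl}\label{triang}
Let $\theta\in\Lambda^2\fk$ satisfy $\yb{\theta}=0$, and let $\fa$ be its support. If the orbit of $\theta$ under the group generated by $\exp\ad\fa$ is bounded, then $\fa$ is an abelian subalgebra.
\end{thl}

We also use Soibelman's classification of Poisson--Lie structures on compact simple groups \cite{So,KS}. It implies that, for $\fg$ compact simple and $t>0$, every solution of $\yb{r}=t^2\varphi$ has the form $t\,r_\st+u$, $u\in\Lambda^2\ft$, for a suitable choice of $\ft$ and of positive roots. The dual Lie algebra $\fg^*$ of the corresponding Lie bialgebra is solvable, and its derived algebra is the annihilator of $\ft$.

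\begin{thl}\label{solve}
In Theorem \ref{T3} we have $r=\sum t_ir_{\st,i}+\theta$, where $\theta\in\Lambda^2\fa$ for an abelian subalgebra $\fa$ of $\ft_1\oplus\dots\oplus\ft_m\oplus\fk_0$.
\end{thl}
\pf Fix $i$ and write $\fk=\fg_i\oplus\fk'$, where $\fk'$ is the complementary ideal. Decompose $r=r_i+s+r'$ with $r_i\in\Lambda^2\fg_i$, $s\in\fg_i\wedge\fk'$ and $r'\in\Lambda^2\fk'$. Projecting (\ref{mcybe}) to $\Lambda^3\fg_i$ gives $r_i=t_ir_{\st,i}+u_i$ with $u_i\in\Lambda^2\ft_i$.

Define a bracket on $\fg_i^*$ by $[\alpha,\beta](x)=\alpha([r_i^\sharp\beta,x])-\beta([r_i^\sharp\alpha,x])$. Up to sign it is the dual bracket. The component of (\ref{mcybe}) in $\Lambda^2\fg_i\wedge\fk'$ says that $s^\sharp:\fg_i^*\to\fk'$ is a homomorphism for this bracket. So its image $\fy$ is solvable.

The orbit of $s$ under the group generated by $\exp\ad\fy$ is bounded, and $\fy$ is the support of $s$ in $\fk'$. Hence this group acts boundedly on $\fy$, and $\fy$ carries an invariant inner product. Being solvable, $\fy$ is abelian. Thus $s^\sharp$ annihilates the derived algebra of $\fg_i^*$, that is, $s\in\ft_i\wedge\fk'$.

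As this holds for all $i$, the support of $\theta=r-\sum t_ir_{\st,i}$ lies in $\bigoplus\ft_i\oplus\fk_0$. This algebra fixes every $r_{\st,i}$. So (\ref{mcybe}) gives $\yb{\theta}=0$, and the orbit of $\theta$ under this algebra is bounded. Lemma \ref{triang} completes the proof. \qed

The modular vector field $\mu$ of $\pi$ is defined by $\mu f=\mathrm{div}(\pi^\sharp\dd f)$. It measures to first order the failure of the Riemannian integral to be a trace. The structure $\pi$ is {\it unimodular} if some smooth positive density is invariant under all Hamiltonian flows. This holds if and only if $\mu$ is Hamiltonian \cite{W}. Let $\rho_i\in\ft_i$ be dual to the half sum of the positive roots.

\begin{thl}\label{modular}
The lift of $\mu$ to $\tilde M$ is a non-zero multiple of the Killing field $\sum t_i\rho_i$. If $m\ge1$, then $\mu$ is not Hamiltonian.
\end{thl}
\pf For Killing fields $X,Y$, the modular field of $X\wedge Y$ is $\pm[X,Y]$. So $\theta$ does not contribute, and $r_{\st,i}$ contributes a fixed non-zero multiple of $\rho_i$. The contribution of $\varsigma_i$ is a $G$-invariant vector field tangent to $H_i$, so it is zero.

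Let $m\geq1$ and suppose that $\mu=\pi^\sharp\dd u$ with $u\in C^\infty(M)$. Deck transformations preserve $\Pi$, $\sigma$, $r$ and $j$. Since $r_i$ determines $\ft_i$ and the positive roots, they preserve $N\times\{o\}$, where $o\in H$ is the dominant point. So $u$ attains a maximum on this submanifold, say at $x$.

The $H$-components of the fields in $\fa$ vanish on $N\times\{o\}$, and $Xu$ vanishes at $x$ for $X\in\fa$. Hence the $H$-component of $\theta^\sharp\dd u$ has zero 1-jet at $x$. Each $\pi_i$ has zero 1-jet at $o$, because it vanishes there and is invariant under the geodesic symmetry, which lies in the torus. Thus the $H$-component of $\mu$ has zero 1-jet at $x$. This is impossible, since $\rho_i$ acts non-trivially on $T_oH_i$. \qed

We can now state the full result.

\begin{tht}\label{T4}
Let $(M,g)$ be a closed connected Riemannian manifold. A Poisson structure $\pi$ on $M$ is admissible if and only if the universal cover is standard, that is,
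$$
\tilde M=N\times H_1\times\dots\times H_m,\qquad g=g_N+\sum_i f_i^2g_i,\qquad\pi=\sum_i t_i\pi_i+\theta .
$$
In particular, the classical limit of every deformation of $(\Omega,\dd,g)$ has this form. For admissible $\pi$ the following hold.
\begin{enumerate}
\item[(i)] The modular vector field is a Killing field, and $\pi$ is unimodular if and only if $m=0$.
\item[(ii)] If $\pi$ is non-degenerate at one point, then $\tilde M$ is the Riemannian product of a Euclidean space $\dR^{2k}$ and a Hermitian symmetric space of compact type. If moreover $M$ is simply connected, then $k=0$.
\item[(iii)] If the second homotopy group of $M$ is finite, then $m=0$.
\end{enumerate}
\end{tht}
\pf Necessity follows from Theorem \ref{T3} and Lemma \ref{solve}. Sufficiency follows from Lemma \ref{models}, since the conditions in Lemma \ref{crit} are local. Assertion (i) is Lemma \ref{modular}.

In (ii), the projection of $\fa$ to $\fk_N$ has an open orbit in the complete manifold $N$. An open orbit of a group of isometries is also closed. So an abelian group acts transitively on $N$ and preserves the $f_i$. Hence the $f_i$ are constant, and $N$ is flat and simply connected, thus Euclidean. Its dimension is even because those of $M$ and $H$ are. If $M$ is simply connected, then $N$ is compact and so is a point.

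Finally, (iii) holds because the second homotopy group of each $H_i$ is infinite. \qed

On the two-sphere the theorem leaves, up to scaling and isometry, a single non-zero example: the round metric with the Poisson structure of the standard Podle\'s sphere. Its modular vector field is the infinitesimal form of the automorphism by which the cocycle of \cite{SW} is twisted.

A compact simple Lie group has trivial second homotopy group. Its Drinfeld--Jimbo Poisson structure is not unimodular, since at the identity $\pi$ vanishes and $\mu$ does not. By (i) and (iii), this structure is not admissible for any Riemannian metric. This is a first order counterpart, in every rank and without covariance, of the obstruction for $\mathrm{SU}_q(2)$ in \cite{S}.

\section{Appendix}\label{S5}

\noindent{\bf Proof of Lemma \ref{herm}.}
(i) Let $V_0$ be the space of $\fh$-fixed vectors, and split its orthogonal complement into irreducible submodules $V_1,\dots,V_m$. Take $x,y\in V_i$ and $w\perp V_i$ in (\ref{cyc}). The last two terms vanish, because $\fh$ preserves $V_i$. So $C(v,w)$ is zero on $V_i$ whenever $w\perp V_i$, and by symmetry also whenever $v\perp V_i$. This gives (i) and the decomposition of $\fh$.

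For the remaining assertions we may assume that $V=V_i$ and $\fh=\fh_i$.

(ii) We use the standard construction of a 3-graded Lie algebra from a representation of a Lie algebra with an invariant form, cf.\ \cite{F}. The map $\lambda\mapsto S_\lambda$ is injective and $\fh$-equivariant on $\fh^*$. By (\ref{comm}), $\Psi\in\Lambda^3\fh$, and $\fl=\fh\oplus S(\fh^*)$ is a subalgebra of $\mathfrak{gl}(V)$. The non-degenerate form
$$
\beta(h+S_\lambda,h'+S_{\lambda'})=\lambda'(h)+\lambda(h')
$$
on $\fl$ is invariant, because $S$ is equivariant and $\Psi$ is alternating.

Identify $V^*$ with $V$ by the inner product, and put $Q(v,w)=C(v,w)+S_{\lambda_{v,w}}$. Then $\beta(Q(v,w),l)=\ip{lv}{w}$ for $l\in\fl$. So $Q:V\otimes V^*\to\fl$ is $\fl$-equivariant and surjective. Moreover,
$$
\ip{Q(v,w)x}{y}=c(v,w,x,y)+c(x,y,v,w).
$$
By (\ref{cyc}) and the symmetry of $C$,
\begin{align*}
c(v,w,x,y)-c(x,w,v,y)&=-c(w,y,v,x),\\
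c(x,y,v,w)-c(v,y,x,w)&=c(w,y,v,x).
\end{align*}
Hence $\ip{Q(v,w)x}{y}$ is symmetric in $v,x$, and therefore also in $w,y$. These are the remaining Jacobi identities for the graded Lie algebra $\fd=V\oplus\fl\oplus V^*$, in which $V$ and $V^*$ are abelian and $[v,w]=Q(v,w)$ for $v\in V$, $w\in V^*$.

Since $\fl$ acts faithfully and irreducibly, a non-zero graded ideal of $\fd$ contains $V$ or $V^*$. It then contains $\fl$ and so equals $\fd$. The radical is a graded ideal and $\fd$ is perfect, so $\fd$ is semisimple. Thus the grading derivation is inner, which means that $\fl$ contains the identity of $V$. Being symmetric, the identity equals $S_\lambda$ for some $\lambda\in\fh^*$.

(iii) The element $\varrho=\sum_aC(e_a,e_a)$ is central in $\fh$. It is non-zero, since $\lambda(\varrho)=\dim V$. By irreducibility it is a multiple of a complex structure $J$, and $\pm J$ are the only complex structures commuting with $\fh$.

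The invariance of $C$ under $J$ shows that $R_0(v,w)=C(v,Jw)=-C(Jv,w)$ is antisymmetric. By (\ref{cyc}), the cyclic sum of $\ip{R_0(v,w)x}{y}$ over $w,x,y$ vanishes. So $R_0$ is an $\fh$-invariant algebraic curvature tensor whose values span $\fh$. It makes $\fh\oplus V$ an irreducible orthogonal symmetric Lie algebra. Replacing $J$ by $-J$ gives the dual one. Exactly one of the two is compact, and it is simple because $\fh$ has non-trivial centre \cite{He}. \qed

\noindent{\bf Proof of Lemma \ref{triang}.}
By Drinfeld's description of triangular $r$-matrices \cite{D}, $\fa$ is a subalgebra and $\omega=\theta^{-1}\in\Lambda^2\fa^*$ is a non-degenerate 2-cocycle. Let $A$ be the group generated by $\exp\ad\fa$, acting on $\fa$. The top exterior power of $\theta$ has a bounded orbit, so $A$ acts with determinant one. Hence the Pfaffian is constant on the orbit $A\omega$, and this orbit is bounded as well.

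For a cocycle $\omega'$ and $x\in\fa$, the derivative $x\cdot\omega'$ is, up to sign, the coboundary $\partial(\omega'^\sharp x)$. So $A$ preserves the affine space $\omega+\partial\fa^*$, and the orbit of each non-degenerate point is open in this space. The Pfaffian is a polynomial which is constant on the open subset $A\omega$. It is therefore constant on the whole affine space. Thus all points are non-degenerate, all orbits are open, and $A\omega=\omega+\partial\fa^*$. Since this set is bounded, $\partial\fa^*=0$. This means that $\fa$ is abelian. \qed

\end{document}
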